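# The giant component in superpositions of Bernoulli random graphs: a short proof by varying the number of vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloznelis and Leskelä determined the size of the giant component in a union of independent, randomly placed Bernoulli graphs, under a first moment condition. We give a short self-contained proof under the same hypotheses. It uses no exploration process, branching-process approximation, second moment computation or sprinkling. It rests on one identity, which describes how a probability changes when a vertex is added. The proof also gives an exponential bound for the lower tail, and it extends to bond and site percolation.

## 1. Introduction

### The theorem

Write $[n]=\{1,\dots,n\}$. Let $(G_k,X_k,Y_k)$, $1\le k\le m=m_n$, be independent triples, whose laws may depend on $k$ and $n$. Given $(X_k,Y_k)\in\{0,\dots,n\}\times[0,1]$, the *layer* $G_k$ has a uniformly random $X_k$-subset of $[n]$ as its vertex set, and each pair of its vertices is joined independently with probability $Y_k$. Let $G$ be the graph on $[n]$ with edge set $\bigcup_k E(G_k)$, and let $N_1\ge N_2$ be its two largest component sizes.

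Let $P_n$ be the average over $k$ of the laws of $(X_k,Y_k)$. We assume that, for a probability measure $P$ on $\mathbb Z_+\times[0,1]$,

$$
\frac mn\to\mu\in(0,\infty),\qquad P_n\to P\ \text{ weakly},\qquad \int x\,dP_n\to\int x\,dP\in(0,\infty). \tag{1}
$$

Let $w_s(x,y)$ be the expected number of vertices lying in components of size $s$ in a Bernoulli graph with $x$ vertices and edge probability $y$. It is a polynomial in $y$, and $\sum_s w_s(x,y)=x$. Put

$$
a_s=\mu\int w_s\,dP,\qquad Q(t)=\exp\Big(-\sum_{s\ge1}a_s\big(1-(1-t)^{s-1}\big)\Big),\qquad 0\le t\le1 .
$$

Let $\rho=\rho(\mu,P)$ be the largest solution in $[0,1]$ of $1-t=Q(t)$.

In the notation of [3], $z\mapsto Q(1-z)$ is the generating function of the compound Poisson law $f^+=\operatorname{CPoi}(\mu(P)_{10},\operatorname{Bin}^+_{10}(P))$. So $\rho$ is the survival probability $\rho(f^+)$ used there.

**Theorem** (Bloznelis and Leskelä [3, §3.3]). *Under (1), $N_1/n\to\rho$ and $N_2/n\to0$ in probability.*

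This is the central result of [3], on which its percolation thresholds and its double phase transition rest. The degree and clustering formulas of [3] are separate local computations, which we do not treat. Section numbers for [3] refer to the arXiv version.

### Previous proofs

The proof in [3, §7] is the only one I know of the theorem in this generality. It has the following parts:

- a restricted exploration, for the upper bound;
- a balanced exploration with a randomised selection subroutine, for the lower bound;
- two simultaneous explorations, for the variance;
- sprinkling, to merge the large components;
- truncation of sizes and discretisation of strengths, which are then removed using continuity of survival probabilities.

Two related theorems are known. Bollobás, Janson and Riordan [4] treat unions of independently added small graphs, by local coupling with a branching process. Van der Hofstad, Komjáthy and Vadon [8] treat connected communities attached through a bipartite configuration model, by adapting the continuous-time exploration of Janson and Luczak [9]. A reduction to either theorem would leave the main work inside the citation. The general approaches of Bollobás and Riordan [5] and van der Hofstad [7] first identify the local limit, and then need a separate argument to join the large components.

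### What is new

For a set $A$ of *seeds*, let $S(A)$ be the union of the components that meet $A$. For layers of bounded size, we show that $t=|S(A)|/n$ nearly satisfies

$$
1-t=(1-|A|/n)\,Q(t),
$$

except with exponentially small probability, uniformly in $A$. The reason is this. If a value of $|S(A)|$ violates the equation, then adding or removing vertices makes that value exponentially more likely, and a probability cannot exceed one.

This single estimate gives the existence, size and uniqueness of the giant. As seeds are added one at a time, $t$ moves from $0$ to $1$ but must avoid most of the interval $(0,\rho)$. It therefore jumps, and a jump is one component. For the upper bound, the vertices of the large layers are simply added to the seeds.

Several ingredients are known. The equation above is the final-size equation of epidemic theory. Comparing different numbers of vertices underlies Ball's final-size formulas [2]. Ráth [10, Lemma 2.1] uses this comparison for the component of one vertex in $G(n,p)$. He credits a similar idea to Alon and Spencer [1], and reports an extension to random cliques by Lemaire. Identity (4) below is a version with many seeds. Splitting a layer into its components also appears in [4, 8].

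The contribution here is the uniform estimate over seed sets, and the short route from it to the full theorem. We also obtain a bound not given in [3]: for every $\varepsilon>0$ there is $c>0$ such that, for large $n$,

$$
\mathbb P\big(N_1<(\rho-\varepsilon)n\big)\le e^{-cn}. \tag{2}
$$

Besides Markov's inequality, we use two standard facts. The first is Stirling's bound $M!\le eM^{M+1/2}e^{-M}$ for $M\ge1$. The second is Hoeffding's inequality [6]: a sum $Z$ of $m$ independent variables with values in $[0,K]$ satisfies $\mathbb P(|Z-\mathbb EZ|\ge d)\le2e^{-2d^2/(mK^2)}$.

## 2. Varying the number of vertices

In this section and the next, fix an integer $K\ge1$ and $\delta\in(0,1)$. Put $a_s^K=\mu\int_{x\le K}w_s\,dP$, which vanishes for $s>K$. Define $Q_K$ as $Q$, with $a_s^K$ in place of $a_s$.

In a graph or hypergraph on $[n]$, call a set $A\subseteq[n]$ *typical* if $t=|S(A)|/n$ satisfies

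$$
\big|\,1-t-(1-|A|/n)\,Q_K(t)\,\big|<\delta .
$$

Given integers $M_1,\dots,M_K\ge0$, put $\lambda_s=M_s/\binom ns$. Let $\mathcal H_N$ be the random hypergraph on $[N]$ in which each $s$-set, $1\le s\le K$, independently appears as an edge a Poisson$(\lambda_s)$ number of times. The rates $\lambda_s$ stay fixed when $N$ varies.

**Lemma 1.** *There are $\eta,c>0$ such that the following holds for all large $n$. If*

$$
|sM_s/n-a_s^K|\le\eta\qquad(1\le s\le K), \tag{3}
$$

*then each $A\subseteq[n]$ is typical in $\mathcal H_n$ with probability at least $1-e^{-cn}$.*

**Proof.** By symmetry take $A=[j]$. Fix $b$ with $j\le b\le n$. For $N\ge b$, let $p_N$ be the probability that $|S(A)|=b$ in $\mathcal H_N$.

In $\mathcal H_{N+1}$, consider the event that $|S(A)|=b$ and $N+1\notin S(A)$. By symmetry among the non-seeds, its probability is $p_{N+1}(N+1-b)/(N+1-j)$. On the other hand, the event occurs exactly when the set $S(A)$ of the subhypergraph $\mathcal H_N$ has size $b$ and no edge through $N+1$ meets that set. The edges through $N+1$ are independent of $\mathcal H_N$. Hence

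$$
(N+1-b)\,p_{N+1}=(N+1-j)\,q_N\,p_N, \tag{4}
$$

where

$$
q_N=\exp\Big(-\sum_{s\le K}\lambda_s\Big[\binom N{s-1}-\binom{N-b}{s-1}\Big]\Big).
$$

Write (4) as $u_Np_{N+1}=v_Np_N$, with $u_N=(N+1-b)/n$ and $v_N=(N+1-j)q_N/n$. We compare these coefficients with

$$
u=1-b/n,\qquad v=(1-j/n)\,Q_K(b/n).
$$

Uniformly in $0\le L\le2n$,

$$
\lambda_s\binom L{s-1}=\frac{sM_s}{n}\cdot\frac{\binom L{s-1}}{\binom{n-1}{s-1}}=\frac{sM_s}{n}\Big((L/n)^{s-1}+O(1/n)\Big).
$$

So if (3) holds with $\eta\le1/2$, and if $N\ge b$ and $|N-n|\le\eta n$, then

$$
u_N=u+O(\eta+1/n),\qquad v_N=v+O(\eta+1/n),\qquad 0<u_N,v_N\le2 .
$$

The implied constants depend only on $K$ and the $a^K_s$. Choose $\eta\le\delta/2$ so small that both errors are at most $\delta/4$ for large $n$. Put $r=\lfloor\eta n\rfloor$ and $\gamma=1-\delta/4$.

- If $v\ge u+\delta$, we add vertices. For $n\le N<n+r$ we have $u_N\le v_N-\delta/2\le\gamma v_N$, so $p_N\le\gamma p_{N+1}$. Thus $p_n\le\gamma^rp_{n+r}\le\gamma^r$.
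- If $u\ge v+\delta$, we remove vertices. This is allowed because $n-b=un\ge\delta n\ge r$. For $n-r\le N<n$ we have $v_N\le u_N-\delta/2\le\gamma u_N$, so $p_{N+1}\le\gamma p_N$. Thus $p_n\le\gamma^rp_{n-r}\le\gamma^r$.

Summing over the values $b$ with $|u-v|\ge\delta$, we see that $A$ fails to be typical with probability at most $(n+1)\gamma^r$. ∎

## 3. From the hypergraph to the layers

Call layer $k$ *small* if $X_k\le K$, and *large* otherwise. Let $G'$ be the graph on $[n]$ formed by the small layers. We transfer Lemma 1 to $G'$ by conditioning, as in the usual passage from $G(n,p)$ to $G(n,m)$.

**Lemma 2.** *There is $c>0$ such that the following holds for all large $n$. If $A\subseteq[n]$ is deterministic, or is a function of the large layers, then $A$ is typical in $G'$ with probability at least $1-e^{-cn}$.*

**Proof.** Call the vertex sets of the components of a layer its *pieces*. Then $G'$ has the same components as the hypergraph whose edges are the pieces of the small layers. Let $M_s$ be the number of these pieces of size $s$, counted with multiplicity.

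The variable $sM_s$ is a sum of $m$ independent terms in $[0,K]$. Since $w_s\mathbf 1_{x\le K}$ is bounded and continuous,

$$
\frac{\mathbb E[sM_s]}n=\frac mn\int_{x\le K}w_s\,dP_n\to a_s^K .
$$

By Hoeffding's inequality, (3) holds except with exponentially small probability.

Now reveal every large layer completely, and reveal only the piece sizes of every small layer. This determines $A$ and the $M_s$. Fix an outcome satisfying (3). The small layers remain independent. The law of each layer is invariant under permutations of $[n]$, so its pieces form a uniformly random family of disjoint sets with the revealed sizes.

The same law is obtained from $\mathcal H_n$ by conditioning twice.

1. Condition on having exactly $M_s$ edges of size $s$, for every $s\le K$. The edge counts are independent Poisson variables with means $M_s\le Km$. By Stirling's bound, this event has probability at least $(e\sqrt{Km})^{-K}$. After conditioning, the edges of each size, listed in random order, are independent uniform sets. Hand them out to the small layers according to the revealed sizes.
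2. Condition on the sets handed to each layer being disjoint. For one layer this fails with probability at most $K^2/n$. So the event has probability at least $(1-K^2/n)^m$, which is bounded away from zero for large $n$.

Together these conditionings multiply the probability of any event by at most $O(n^{K/2})$. Lemma 1 now gives the claim, with a smaller $c$. ∎

## 4. Proof of the theorem

Let $h(t)=1-t-Q(t)$. Then $h$ is continuous, $h(0)=0$ and $h(1)<0$. The power series $Q(1-z)$ has nonnegative coefficients, and it is either constant or contains a term of degree at least two. So either $h(t)=-t$, or $h$ is strictly concave. In both cases $h>0$ on $(0,\rho)$ and $h<0$ on $(\rho,1]$.

Fix $\varepsilon\in(0,1)$. Choose $\delta\in(0,\varepsilon)$ such that

$$
h\ge3\delta\ \text{ on }[\varepsilon,\rho-\varepsilon],\qquad h\le-3\delta\ \text{ on }[\rho+\varepsilon,1]. \tag{5}
$$

Either interval may be empty. Then choose $K$ so that

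$$
\sum_s(a_s-a_s^K)=\mu\int_{x>K}x\,dP<\delta^2 .
$$

This gives $0\le Q_K-Q\le\delta$. From now on, $S(A)$ and "typical" refer to $G'$. If $A$ is typical, then $t=|S(A)|/n$ satisfies

$$
-\delta-|A|/n<h(t)<2\delta. \tag{6}
$$

**Lower bound.** We show that, for large $n$,

$$
\mathbb P\big(N_1(G')<(\rho-2\varepsilon)n\big)\le(n+1)e^{-cn}. \tag{7}
$$

We may assume $\rho>2\varepsilon$. By Lemma 2, all the sets $[j]$, $0\le j\le n$, are typical with probability at least $1-(n+1)e^{-cn}$. In that case, by (5) and (6), none of the numbers $t_j=|S([j])|/n$ lies in $[\varepsilon,\rho-\varepsilon]$.

But $t_0=0$ and $t_n=1$. So for some $j$ we have $t_{j-1}<\varepsilon$ and $t_j>\rho-\varepsilon$. The set $S([j])\setminus S([j-1])$ is then the component of $j$, and it has more than $(\rho-2\varepsilon)n$ vertices. This proves (7). Since $G'\subseteq G$, it also proves (2).

**Upper bound.** Let $U$ be the set of vertices covered by large layers. By (1),

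$$
\frac{\mathbb E|U|}n\le\frac mn\int_{x>K}x\,dP_n\to\mu\int_{x>K}x\,dP<\delta^2 .
$$

So $\mathbb P(|U|>\delta n)\le\delta$ for large $n$, by Markov's inequality.

Put $\ell=\lfloor\delta n\rfloor$ and $A=U\cup[\ell]$. By Lemma 2, with probability at least $1-\delta-o(1)$ the set $A$ is typical and $|A|\le2\delta n$. Then (5) and (6) give $|S(A)|<(\rho+\varepsilon)n$. All edges of large layers lie inside $A$, so $S(A)$ contains every component *of $G$* that meets $[\ell]$.

The graph $G$ has at most $1/\varepsilon$ components with at least $\varepsilon n$ vertices. Since its law is permutation invariant, $[\ell]$ is as likely to miss one of them as an independent uniform $\ell$-set is. That probability is at most $\varepsilon^{-1}(1-\varepsilon)^\ell=o(1)$. If none is missed, they all lie in $S(A)$. Hence, with probability at least $1-\delta-o(1)$,

$$
N_1(G)+N_2(G)\le|S(A)|+2\varepsilon n\le(\rho+3\varepsilon)n .
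$$

Together with (7), this gives $|N_1/n-\rho|\le3\varepsilon$ and $N_2/n\le5\varepsilon$ with probability at least $1-\varepsilon-o(1)$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

**Remark.** There is no upper-tail analogue of (2) under (1). One layer may be the complete graph on $[n]$ with probability $1/n$ without affecting (1).

## 5. Percolation

The component statements of the two percolation theorems in [3, §§3.4–3.5] follow quickly.

**Corollary.** *Assume (1). Let $\theta\in(0,1]$, and let $(X,Y)$ have law $P$.*

*(a) Let $\theta_n\to\theta$. Form $\tilde G$ by keeping each edge of each layer independently with probability $\theta_n$. Form $\hat G$ by keeping each edge of $G$ independently with probability $\theta_n$. In both graphs, $N_1/n\to\rho(\mu,\hat P)$ and $N_2/n\to0$ in probability, where $\hat P$ is the law of $(X,\theta Y)$.*

*(b) Let $W_n\subseteq[n]$ be deterministic, with $|W_n|/n\to\theta$. In the induced graph $G[W_n]$, $N_1/|W_n|\to\rho(\mu/\theta,\check P)$ and $N_2/|W_n|\to0$ in probability, where $\check P$ is the law of $(\operatorname{Bin}(X,\theta),Y)$.*

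The arXiv statement of (b) prints $n$ and $\mu$ in place of $|W_n|$ and $\mu/\theta$. The form above is the one that its proof gives.

**Proof.** (a) The graph $\tilde G$ is an instance of the model with types $(X_k,\theta_nY_k)$, so the theorem applies to it.

To construct $\hat G$, assign each edge of $G$ to a layer of least size containing that edge, breaking ties by index. Keep the edge exactly when it is kept in that layer. This gives the correct law, and $\hat G\subseteq\tilde G$. Adding edges cannot decrease $N_1+N_2$, so only the lower bound on $N_1(\hat G)$ remains to be proved.

Choose $\varepsilon,\delta,K$ as in Section 4, for the model $\tilde G$. For $D\subseteq[m]$, let $\tilde G'_D$ be the union of the percolated small layers with indices outside $D$. If $|D|\le\sqrt n$, omitting the layers in $D$ changes each $sM_s$ by at most $K\sqrt n$. So the proofs of Lemma 2 and (7) apply to $\tilde G'_D$, with constants independent of $D$. There are at most $(m+1)^{\sqrt n}=e^{o(n)}$ such sets $D$. Hence, with probability tending to one,

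$$
N_1(\tilde G'_D)\ge(\rho(\mu,\hat P)-2\varepsilon)n\qquad\text{for all }D\text{ with }|D|\le\sqrt n .
$$

Now let $D$ index the small layers that share at least two vertices with another small layer. Then $\mathbb E|D|\le m^2\binom n2(K/n)^4=O(1)$, so $|D|\le\sqrt n$ with probability tending to one. Every edge of a small layer outside $D$ is assigned to that layer. Thus $\tilde G'_D\subseteq\hat G$, which gives the lower bound.

(b) The layers restricted to $W_n$ form an instance of the model on $|W_n|$ vertices, and $m/|W_n|\to\mu/\theta$. A layer of size $x$ acquires a hypergeometric size with mean $x|W_n|/n$. For each fixed $x$, the law of this size tends to $\operatorname{Bin}(x,\theta)$. Since $(P_n)$ is tight, the new averaged type laws converge weakly to $\check P$. Their mean sizes converge to $\theta\int x\,dP=\int x\,d\check P$. The theorem now applies, since its proof works along any sequence of vertex numbers tending to infinity. ∎
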